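\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\mathrm{vol}}

\title{Closed four-manifolds with conformal Killing--Yano forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which closed oriented 4-manifolds admit a Riemannian metric with a non-zero conformal Killing--Yano (CKY) 2-form. Up to orientation, they are the K\"ahler surfaces and the connected sums $k(S^1\times S^3)\,\#\,n\CPb$. We show, with no assumption on the curvature, that the twistor lines over the zeros of a self-dual gauged CKY form lie on a compact complex surface, which is then rational or ruled. In this way we also classify the closed oriented 4-manifolds with a charged conformal Killing spinor, zeros being allowed, and those with a non-parallel Killing--Yano 2-form.
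\end{abstract}

\section{Introduction}
Kry\'nski \cite{K} has recently described conformal geodesics of anti-self-dual 4-manifolds as zero curves of gauged conformal Killing--Yano (CKY) forms. His construction rests on the fact that such a form defines a surface in the twistor space, and that this surface is ruled by the twistor lines over the zero curve. The results of \cite{K} are local. Here we apply the same idea to a global problem: which closed 4-manifolds carry CKY forms?

The study of CKY forms on compact manifolds was initiated by Semmelmann \cite{Semmelmann}. The available classifications assume special holonomy or a large isometry group (see, e.g., \cite{ABM,MS1,MS2}). In dimension four, a self-dual CKY form is the same, away from its zeros, as a K\"ahler metric in the conformal class \cite{Pontecorvo,DunajskiTod}. Starting from this, Gauduchon and Moroianu \cite{GM} described the metrics with a Killing--Yano 2-form locally, on a dense open set, and gave compact examples. The question also arises in rigid supersymmetry, where the relevant objects are charged conformal Killing spinors. Klare, Tomasiello and Zaffaroni \cite[Section 3.2]{KTZ} noted that these had not been classified. They proved that spinors without zeros correspond to complex structures (see also \cite{DFS}), and left open which structures extend across a zero.

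In each of these problems the obstacle to a global answer is the zero set, and the earlier results on it need additional hypotheses. An uncharged twistor spinor with a zero on a closed manifold exists only on the conformal sphere \cite{Lichnerowicz}. Closest to our work is the theorem of Pedersen and Poon \cite{PP}: a closed simply connected self-dual manifold of positive scalar curvature is diffeomorphic to $n\CP^2$ if its twistor space contains a real divisor of degree two. The idea of reading off the topology of the manifold from such a divisor is theirs. Their argument takes place in an integrable twistor space, which a general metric does not have.

In this note $(M,g)$ is an arbitrary closed, connected, oriented Riemannian 4-manifold, and all data are smooth and real. We identify vectors with covectors. A self-dual 2-form $\omega$ satisfies the gauged CKY equation \cite{BCK,K} for a 1-form $\cA$ if there is a vector field $\xi$ such that
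\begin{equation}\label{eq:gCKY}
\nabla_X\omega+\cA(X)\omega=X\wedge\xi+*(X\wedge\xi)
\end{equation}
for all $X$. We impose no condition on $d\cA$. For $\cA=0$ this is the usual CKY equation. A general 2-form is CKY if and only if its self-dual and anti-self-dual parts are, and it is Killing--Yano if it is also coclosed. Where $\omega\neq0$, it is a positive multiple of an orthogonal almost complex structure $J$, which is known to be integrable. We write
\[
M_{k,n}=k(S^1\times S^3)\,\#\,n\CPb,\qquad k,n\geq0,
\]
with $M_{0,0}=S^4$. Blow-ups are allowed to be iterated. We prove the following.

\begin{theorem}\label{thm:main}
Let $\omega\not\equiv0$ satisfy \eqref{eq:gCKY} on $M$, and let $Z$ be its zero set. Then one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ is empty and $(M,J)$ is a complex surface. It is K\"ahler if $\cA=0$.
\item[(b)] $Z$ is a single point, $(M\setminus Z,J)$ is $\C^2$ blown up $n$ times, and $M$ is diffeomorphic to $M_{0,n}$.
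\item[(c)] $Z$ consists of $m\geq1$ disjoint circles, and $(M\setminus Z,J)$ is an $n$-fold blow-up of a $\CP^1$-bundle over the interior of a compact Riemann surface of genus $h$ with $m$ boundary circles. Moreover, $M$ is diffeomorphic to $M_{k,n}$ with $k=2h+m-1$.
\end{enumerate}
All values of $n$, $h$ and $m$ occur with $\cA=0$. Consequently, $M$ admits a metric with a non-zero CKY 2-form if and only if, for one of its orientations, it underlies a K\"ahler surface or is diffeomorphic to some $M_{k,n}$.
\end{theorem}

For instance, no metric on $K3\#K3$ or on $2(S^2\times S^2)$ has a non-zero CKY 2-form, and a homotopy 4-sphere has such a metric only if it is standard. The number of zero circles obeys the Harnack-type relations $m\leq b_1(M)+1$ and $m\equiv b_1(M)+1\pmod 2$. Theorem \ref{thm:main} also leads to solutions of the other two problems.

\begin{theorem}\label{thm:spinor}
The manifold $M$ admits a metric and a $\mathrm{Spin}^c$ structure with a non-zero charged conformal Killing spinor of positive chirality if and only if it underlies a complex surface or is diffeomorphic to some $M_{0,n}$, as an oriented manifold. Such a spinor has at most one zero, and if it has one, then the complement of the zero is a blow-up of $\C^2$.
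\end{theorem}

\begin{theorem}\label{thm:KY}
The manifold $M$ admits a metric with a non-parallel Killing--Yano 2-form if and only if it is diffeomorphic, disregarding orientation, to one of the following:
\begin{enumerate}
\item[(i)] $\CP^2$;
\item[(ii)] $k(S^1\times S^3)$ with $k\geq0$;
\item[(iii)] an oriented $S^2$-bundle over a closed oriented surface;
\item[(iv)] $(\Sigma_1\times\Sigma_2)/G$, where a finite group $G$ acts on each of the closed oriented surfaces $\Sigma_i$ preserving orientation, and acts freely on the product.
\end{enumerate}
In particular, the simply connected ones are $S^4$, $\CP^2$, $S^2\times S^2$ and $\CP^2\#\CPb$.
\end{theorem}

These are classifications of manifolds. The metrics themselves depend on arbitrary functions.

Section \ref{sec:prelim} collects the facts on twistor spaces and complex surfaces that we use. Section \ref{sec:flat} treats the flat case, which supplies the two local models of a zero. In Section \ref{sec:gCKY} we attach a compact complex surface to a solution of \eqref{eq:gCKY} (Theorem \ref{thm:surface}), and we deduce Theorems \ref{thm:main} and \ref{thm:spinor}. Theorem \ref{thm:KY} is proved in Section \ref{sec:KY}.

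\section{Preliminaries on twistor spaces and complex surfaces}\label{sec:prelim}
We regard 2-forms as skew-symmetric endomorphisms, normed so that $I\in\Lambda^+$ has length one exactly when $I^2=-1$. An oriented orthonormal frame identifies $T_xM$ with $\HH$, and $\Lambda^+_x$ with $\im\HH$ acting by left multiplication. Then
\begin{equation}\label{eq:quat}
X\wedge\xi+*(X\wedge\xi)=\im(\xi\bar X).
\end{equation}
Indeed, both sides are skew and $SO(4)$-equivariant, and they agree for $X=1$, $\xi=i$. We will use the conformal invariance of the CKY equation: if a 2-form $\omega$ is CKY for $g$ and $f>0$, then $f^3\omega$ is CKY for $f^2g$ \cite{Semmelmann}.

The twistor space $\pi\colon T\to M$ is the unit sphere bundle of $\Lambda^+$. Its almost complex structure $\cJ$ acts at $(x,I)$ by $I$ on horizontal vectors and by $A\mapsto IA$ on vertical ones. It is integrable only if $g$ is anti-self-dual. For any $g$, however, the fibres $L_x$ are $\cJ$-holomorphic spheres. The normal bundle of $L_x$ has fibre $(T_xM,I)$ at $I$, and its degree is $2$ (see \cite{AHS}). The graph of a section $J$ of $T$ is $\cJ$-invariant exactly when
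\begin{equation}\label{eq:int}
\nabla_{JX}J=J\nabla_XJ,
\end{equation}
and \eqref{eq:int} is equivalent to the integrability of $J$ (see \cite{ES}). The next lemma is well known \cite{Pontecorvo,BCK,GM}.

\begin{lemma}\label{lemma:J}
Let $\omega$ satisfy \eqref{eq:gCKY}. Where $f=|\omega|\neq0$, both $J=\omega/f$ and $-J$ satisfy \eqref{eq:int}. If $\cA=0$, then $(f^{-2}g,J)$ is K\"ahler and $df=-J\xi$.
\end{lemma}
\begin{proof}
Let $q^\perp$ be the component of $q\in\HH$ orthogonal to $1$ and $J$. It anticommutes with $J$. By \eqref{eq:quat} we have $f\nabla_XJ=(\xi\bar X)^\perp$, and so
\[
f\nabla_{JX}J=-(\xi\bar XJ)^\perp=J(\xi\bar X)^\perp.
\]
This is \eqref{eq:int}, which is unchanged under $J\mapsto-J$. If $\cA=0$, then $df(X)=\langle\xi\bar X,J\rangle=g(\xi,JX)$. Finally, $f^{-3}\omega$ is CKY for $f^{-2}g$ and has length one. By the last formula its vector field $\xi$ vanishes, so it is parallel.
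\end{proof}

\begin{proposition}\label{prop:rational}
Let $L$ be a smooth rational curve on a compact connected complex surface $Y$.
\begin{enumerate}
\item If $L^2=0$, then $Y$ is a blow-up of a $\CP^1$-bundle over a compact Riemann surface $C$, and $L$ is a fibre of the induced map $\kappa\colon Y\to C$. Every irreducible curve of self-intersection zero disjoint from $L$ is also a fibre, and the blow-ups do not affect such fibres.
\item If $L^2=1$, then $Y$ is a blow-up of $\CP^2$ away from a line, and $L$ is the preimage of this line. Every irreducible curve disjoint from $L$ has negative self-intersection.
\end{enumerate}
\end{proposition}
\begin{proof}
The first sentence of (1) is \cite[Proposition V.4.3]{BHPV}. A curve disjoint from $L$ lies in a fibre, and all components of a blown-up fibre have negative self-intersection.

In case (2) the same reference shows that $Y$ is rational, so $H^1(Y,\cO)=0$. By the sequence $0\to\cO\to\cO(L)\to\cO_L(1)\to0$, the system $|L|$ is a net without base points. It defines a morphism to $\CP^2$ of degree $L^2=1$, which contracts precisely the curves disjoint from $L$.
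\end{proof}

We will also use that every diffeomorphism of $S^3$ extends to $B^4$ \cite{Cerf}, and that every diffeomorphism of $S^1\times S^2$ extends to $S^1\times B^3$ \cite{LP}.

\section{Flat case}\label{sec:flat}
On $\HH$ with the Euclidean metric and $\cA=0$, equation \eqref{eq:gCKY} reads $\partial_X\omega=\im(\xi\bar X)$. Its solutions correspond to quadrics in $\CP^3$ and form a space of dimension 10 (see \cite[Section 3]{K}). The forms
\begin{equation}\label{eq:flat}
\omega=a+\im(b\bar x)+xc\bar x,\qquad a,c\in\im\HH,\quad b\in\HH,
\end{equation}
solve the equation with $\xi=b+2xc$. Hence there are no other solutions, and in particular none is homogeneous of degree three.

The linear solution $\im(b\bar x)$ vanishes on the line $\R b$. The corresponding quadric is smooth and is ruled by the twistor lines over the zeros, which have self-intersection $0$ in it.

The quadratic solution $xi\bar x$ vanishes only at the origin. It is the image of a constant K\"ahler form under the inversion $x\mapsto x^{-1}$ and the associated rescaling. Its complex structure is $J=xix^{-1}$, and the closure of the graph of $J$ in $\HH\times S^2$ is the total space of the plane bundle $P\to S^2$, where
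\begin{equation}\label{eq:P}
P_I=\{x\in\HH\ |\ Ix=xi\},\qquad P_I^\perp=\{x\in\HH\ |\ Ix=-xi\}.
\end{equation}
Both $P_I$ and $P_I^\perp$ are complex lines in $(\HH,I)$, and $x\mapsto xj$ is a complex linear isomorphism between them. Since $P\oplus P^\perp$ has degree $2$, the bundle $P$ has degree $1$.

\section{Gauged CKY forms on closed manifolds}\label{sec:gCKY}
Throughout this section $\omega\not\equiv0$ is a solution of \eqref{eq:gCKY} with zero set $Z$. We first show that every zero is modelled on one of the two flat solutions above. The rank argument at a regular zero is that of \cite[Theorem 4.2]{K}.

\begin{lemma}\label{lemma:zeros}
Each $p\in Z$ is of one of two kinds.
\begin{enumerate}
\item \emph{Regular:} $\xi_p\neq0$, and $\omega$ is transverse to the zero section at $p$.
\item \emph{Quadratic:} $\xi_p=0$, and $\omega=\lambda xi\bar x+O(|x|^3)$ with $\lambda>0$, in suitable normal coordinates at $p$ and the associated radially parallel frame.
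\end{enumerate}
Thus $Z$ is a finite disjoint union of circles of regular zeros and of isolated quadratic zeros, and $M\setminus Z$ is connected.
\end{lemma}
\begin{proof}
Write \eqref{eq:gCKY} as $\Pi(\nabla\omega+\cA\otimes\omega)=0$, where $\Pi$ is the parallel projection onto the orthogonal complement of the tensors $X\mapsto\im(\xi\bar X)$. Differentiating twice and commuting derivatives, we express $(\mathrm{id}\otimes\Pi)(\operatorname{Sym}\nabla^3\omega)$ linearly in $\omega$, $\nabla\omega$ and $\nabla^2\omega$. The kernel of $\mathrm{id}\otimes\Pi$ on $\operatorname{Sym}^3T^*M\otimes\Lambda^+$ consists of the homogeneous cubic solutions of the flat equation, so it is zero. Hence $(\omega,\nabla\omega,\nabla^2\omega)$ satisfies a homogeneous linear ODE along every curve. As $\omega\not\equiv0$, this triple vanishes nowhere.

If $p\in Z$ and $\xi_p\neq0$, then $(\nabla\omega)_p\colon X\mapsto\im(\xi_p\bar X)$ is onto. If $\xi_p=0$, then $(\nabla\omega)_p=0$, so the Taylor series of $\omega$ starts with a non-zero quadratic term. This term solves the flat equation, so it is $xc\bar x$ by \eqref{eq:flat}. A rotation $x\mapsto xq$ turns $c$ into $\lambda i$. Such a zero is isolated, because $|xi\bar x|=|x|^2$.
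\end{proof}

Let $Y_\pm\subset T$ be the closure of the graph of $\pm J$ over $M\setminus Z$. Let $Y$ be obtained from the disjoint union of $Y_+$ and $Y_-$ by identifying their common points over the regular zeros. For an anti-self-dual metric, $Y_+\cup Y_-$ is the divisor that appears in \cite{K,Pontecorvo}. It turns out that $Y$ is a complex surface even when $T$ is not a complex manifold.

\begin{theorem}\label{thm:surface}
The space $Y$ is a smooth compact 4-manifold, on which $\cJ$ induces an integrable complex structure. For every $p\in Z$, the fibre $L_p$ lies in $Y_+$ and is a smooth rational curve in $Y$. Its self-intersection is $0$ if $p$ is regular and $1$ if $p$ is quadratic.
\end{theorem}
\begin{proof}
Let $p$ be regular. The components $w\in\im\HH$ of $\omega$ in an orthonormal frame can be completed to coordinates $(t,w)$ near $p$. In the corresponding trivialization of $T$, the set $Y_+\cup Y_-$ is the image of the embedding
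\begin{equation}\label{eq:chart}
(t,\rho,I)\mapsto\bigl((t,\rho I),I\bigr),\qquad t,\rho\in\R,\quad I\in S^2,
\end{equation}
and $Y_\pm=\{\pm\rho\geq0\}$. So $Y$ is smooth near $L_p$. The sphere $L_p$ is homologous to the disjoint spheres over the nearby zeros, whence $L_p^2=0$.

Now let $p$ be quadratic. Write $x=ru$ with $r\geq0$ and $u\in S^3$. By Lemma \ref{lemma:zeros}, $J(ru)$ extends to a smooth function on $[0,\varepsilon)\times S^3$, equal to $ui\bar u$ for $r=0$. Decompose $u=u'+u''$ according to $\HH=P_I\oplus P_I^\perp$, where $I=J(ru)$ and $P$ is given by \eqref{eq:P}. Then $u'$ and $u''$ are smooth in $(r,u)$, and for $r=0$ we have $u'=u$ and $u''=0$. Therefore
\[
(r,u)\mapsto(s,v)=\bigl(r|u'|,\,u'/|u'|\bigr)
\]
is a diffeomorphism between neighbourhoods of $\{0\}\times S^3$ in $[0,\varepsilon)\times S^3$. Moreover, $ru''=s^2\mu(s,v)$ with $\mu$ smooth, and $J(ru)=vi\bar v$ because $v\in P_{J(ru)}$. So the graph of $J$ near $L_p$ consists of the points
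\[
\bigl(sv+s^2\mu(s,v),\ vi\bar v\bigr),\qquad s>0,\quad v\in S^3.
\]
Here $(s,v)$ are polar coordinates on the total space of $P$, and $\mu$ takes values in $P^\perp$. The map $s^2\mu(s,v)\colon P\to P^\perp$ has bounded second derivatives for $s>0$, and it tends to zero together with its first derivatives as $s\to0$. Hence $Y_+$ is a $C^{1,1}$ submanifold of $T$ near $L_p$. It contains $L_p$ and is tangent to $P$ along it.

By Lemma \ref{lemma:J}, the tangent spaces of $Y_+$ are $\cJ$-invariant away from $L_p$, and by continuity they are so along $L_p$. We claim that this makes $Y_+$ smooth. Near a point of $L_p$ choose coordinates $(z,\zeta)\in\C^2\times\C$ on $T$ in which $\cJ$ is standard at the origin and $Y_+=\{\zeta=\theta(z)\}$, with $\theta(0)=0$ and $d\theta(0)=0$. The invariance of the tangent spaces implies
\[
\bar\partial\theta=R(z,\theta,d\theta),
\]
where $R$ is smooth and $R(0,0,\cdot)=0$. Applying $\bar\partial^*$, we obtain a quasilinear second-order system, satisfied almost everywhere by $\theta\in W^{2,\infty}$. Near the origin its principal part is a small perturbation of the Laplacian. Its coefficients are smooth in $(z,\theta,d\theta)$, hence Lipschitz in $z$. Schauder theory gives $\theta\in C^{2,\alpha}$, and then $\theta\in C^\infty$ by iteration. The normal bundle of $L_p$ in $Y_+$ is $P$, so $L_p^2=1$. The surface $Y_-$ is smooth near $L_p$ too, since it is the image of $Y_+$ under $I\mapsto-I$.

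Thus $Y$ is a compact manifold, smoothly immersed in $T$. On the dense open subset lying over $M\setminus Z$, its tangent spaces are $\cJ$-invariant and the induced structure is $\pm J$, which is integrable. By continuity, $\cJ$ induces a smooth almost complex structure on all of $Y$, with vanishing Nijenhuis tensor. The Newlander--Nirenberg theorem completes the proof.
\end{proof}

Next we construct examples. The anti-self-dual ones among them include the metrics of LeBrun \cite{LeBrun}, which arise by compactifying blow-ups of $\C^2$ and of $H^2\times\CP^1$, where $H^2$ is the hyperbolic plane.

\begin{lemma}\label{lemma:examples}
Cases (b) and (c) of Theorem \ref{thm:main} occur with $\cA=0$, for all $n,h\geq0$ and $m\geq1$.
\end{lemma}
\begin{proof}
By Section \ref{sec:flat}, a constant K\"ahler form on $\C^2$ extends, after rescaling, to a CKY form on $S^4$ with a single zero. This gives (b) with $n=0$.

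Let $\Sigma$ be a compact oriented surface of genus $h$ with $m$ boundary circles, and let $g_\Sigma$ be a metric which is a product near $\partial\Sigma$. Let $f$ be a smooth function, positive in the interior and equal to the distance from $\partial\Sigma$ near $\partial\Sigma$. Collapse each sphere $\{y\}\times S^2$ with $y\in\partial\Sigma$ in $\Sigma\times S^2$ to a point, and put
\begin{equation}\label{eq:warped}
g=g_\Sigma+f^2g_{S^2},\qquad\omega=f\vol_\Sigma+f^3\vol_{S^2}.
\end{equation}
Near the collapsed set, $g$ is the flat metric of $S^1\times B^3$. Both summands of $\omega$ are linear in the Cartesian coordinates of $B^3$, so they are smooth. Since $f^{-2}g$ is a product with K\"ahler form $f^{-3}\omega$, the form $\omega$ is CKY. This gives (c) with $n=0$.

In either example, blow up $n$ points of the K\"ahler surface $M\setminus Z$. The blow-up has a K\"ahler metric $\hat g$, with K\"ahler form $\hat\sigma$, which agrees with the old one outside small balls around these points. Choose $\hat f>0$ equal to $|\omega|$ outside the balls. Then $\hat f^2\hat g$ and $\hat f^3\hat\sigma$ coincide with $g$ and $\omega$ near $Z$, and they give the required solution.
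\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
If $Z$ is empty, then (a) holds by Lemma \ref{lemma:J}. Otherwise we use the surface $Y$. Note that $Y_+$ is connected, and that $\pi$ is a biholomorphism from $Y_+\setminus\pi^{-1}(Z)$ to $(M\setminus Z,J)$.

Suppose that there is a quadratic zero $p$. Apply Proposition \ref{prop:rational}(2) to $L_p$ in the component of $Y$ containing $Y_+$. Any other zero $q$ would give a curve $L_q$ in this component, disjoint from $L_p$ and with $L_q^2\geq0$, which is impossible. Hence $Z=\{p\}$, the component is $Y_+$, and $M\setminus\{p\}\simeq Y_+\setminus L_p$ is a blow-up of $\C^2$. (For $\cA=0$, compare the description of asymptotically Euclidean K\"ahler surfaces in \cite{HL}.)

Since $Y_+$ is tangent to $P$ along $L_p$, the function $|x|^2\circ\pi$ on $Y_+$ has a Morse--Bott minimum along $L_p$. So the preimage of a small ball $B$ around $p$ is a tubular neighbourhood of $L_p$. By the uniqueness of tubular neighbourhoods, $M\setminus B$ is diffeomorphic to $B^4\#n\CPb$. By \cite{Cerf}, the way in which $B$ is attached does not matter, and we get (b).

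Suppose now that all zeros are regular. Then $Y$ is connected, and Proposition \ref{prop:rational}(1) gives a map $\kappa\colon Y\to C$ of which every $L_p$, $p\in Z$, is a smooth fibre. The function $\rho=\langle\omega,I\rangle$ on $Y$ is the coordinate used in \eqref{eq:chart}. It vanishes transversally, precisely on the union of these fibres, and $Y_+=\{\rho\geq0\}$. All other fibres of $\kappa$ are connected, so $\rho$ has constant sign on each of them. It follows that
\[
Y_+=\kappa^{-1}(\Sigma),
\]
where $\Sigma\subset C$ is a compact connected surface with smooth boundary, and $p\mapsto\kappa(L_p)$ identifies $Z$ with $\partial\Sigma$. No blow-up takes place over $\partial\Sigma$. This proves the description of $(M\setminus Z,J)$ in (c).

An oriented $S^2$-bundle over $\Sigma$ is smoothly trivial, because $\partial\Sigma\neq\emptyset$. Hence $Y_+\simeq(\Sigma\times S^2)\#n\CPb$. For small $\varepsilon$, the set $\{|\omega|\geq\varepsilon\}\subset M$ is diffeomorphic to $\{\rho\geq\varepsilon\}$, and thus to $Y_+$. The set $\{|\omega|\leq\varepsilon\}$ consists of $m$ copies of $S^1\times B^3$. By \cite{LP}, the gluing maps do not matter, so
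\[
M\simeq\bigl((\Sigma\times S^2)\cup(\partial\Sigma\times B^3)\bigr)\#n\CPb=\partial(\Sigma\times B^3)\#n\CPb.
\]
The manifold $\Sigma\times B^3$ is a 5-ball with $k=1-\chi(\Sigma)=2h+m-1$ orientable 1-handles. Its boundary is $k(S^1\times S^3)$, and (c) follows.

The existence statement is Lemma \ref{lemma:examples}. Finally, a non-zero CKY 2-form has a non-zero self-dual part for one of the two orientations, and this part solves \eqref{eq:gCKY} with $\cA=0$. Conversely, K\"ahler forms are CKY, and every $M_{k,n}$ is covered by Lemma \ref{lemma:examples}.\qed

\subsection*{Proof of Theorem \ref{thm:spinor}}
As in \cite{KTZ}, the charge connection may be complex, that is, a $U(1)$-connection plus a real 1-form. In a local frame we identify both half-spinor bundles with $\HH$. Complex scalars act on the right, and a vector $X$ maps negative spinors to positive ones by left multiplication. A positive spinor $\epsilon$ is a charged conformal Killing spinor if
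\[
\nabla_X\epsilon+\epsilon\,a(X)=X\chi
\]
for some negative spinor $\chi$. Here $a$ is the local complex connection form, whose real part is globally defined. The section $\omega=\epsilon i\bar\epsilon$ of $\Lambda^+$ is globally defined, has the same zeros as $\epsilon$, and satisfies
\[
\nabla_X\omega+2\operatorname{Re}a(X)\,\omega=X\chi i\bar\epsilon+\epsilon i\bar\chi\bar X=2\im(\epsilon i\bar\chi\bar X).
\]
This is \eqref{eq:gCKY} with $\cA=2\operatorname{Re}a$ and $\xi=2\epsilon i\bar\chi$. Since $\xi$ vanishes wherever $\epsilon$ does, there are no regular zeros. So we are in case (a) or (b) of Theorem \ref{thm:main}.

Conversely, every complex surface has such a spinor \cite[Section 3.2]{KTZ}. For $M_{0,n}$, take a K\"ahler metric on a blow-up of $\C^2$ which is Euclidean outside a compact set. Its canonical $\mathrm{Spin}^c$ structure has a parallel positive spinor. Outside the compact set, this structure and its connection reduce to the flat spin structure, and the spinor is constant. The equation is conformally invariant, and in the inverted coordinate a constant spinor becomes $\epsilon=xq$ with $q\in\HH$ constant. Hence all the data extend smoothly over the point at infinity.\qed

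\section{Killing--Yano forms}\label{sec:KY}
Let $\varphi$ be a non-parallel Killing--Yano 2-form and let $\psi=*\varphi$. Then $\nabla_X\psi=X\wedge\xi$ with $\xi\not\equiv0$. The forms $\omega_\pm=\psi\pm*\psi$ solve \eqref{eq:gCKY} with $\cA=0$ and the same $\xi$, for the two orientations of $M$. In particular, neither vanishes identically. Put $f_\pm=|\omega_\pm|$ and $J_\pm=\omega_\pm/f_\pm$. We need one result of the local theory.

\begin{proposition}[\cite{GM}, Proposition 2.4 and Section 3]\label{prop:GM}
Either $f_+=f_-$ everywhere, or $\xi$ is a Killing vector field of $g$.
\end{proposition}

Theorem \ref{thm:main} will dispose of the case in which $\omega_+$ or $\omega_-$ has a zero. The remaining case is the following lemma.

\begin{lemma}\label{lemma:nozeros}
If $\omega_+$ and $\omega_-$ have no zeros, then $M$ is as in (iii) or (iv) of Theorem \ref{thm:KY}.
\end{lemma}
\begin{proof}
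By Lemma \ref{lemma:J}, $(f_\pm^{-2}g,J_\pm)$ are K\"ahler structures inducing opposite orientations, and $df_\pm=-J_\pm\xi$. Observe that if both surfaces $(M,J_\pm)$ are birationally ruled, then $b^+(M)=b^-(M)=1$. A birationally ruled surface with $b_2=2$ is a $\CP^1$-bundle, so in this situation we get (iii).

Assume that $\xi$ is Killing. It annihilates $f_\pm$, so it is Killing for both K\"ahler metrics. As $M$ is compact, it is holomorphic for both $J_\pm$. It vanishes at the critical points of $f_+$. A compact K\"ahler surface with a non-zero holomorphic vector field that has a zero is birationally ruled \cite{CHK}, so the observation applies.

By Proposition \ref{prop:GM}, we may now assume that $f_+=f_-=f$. Then $J_+$ and $J_-$ are both parallel for $f^{-2}g$. So $TM$ splits into two parallel plane bundles, with $J_+=J_-$ on the first and $J_+=-J_-$ on the second. By de Rham's theorem, the universal cover is a Riemannian product $X_1\times X_2$ of surfaces, and $\Gamma=\pi_1(M)$ acts by pairs of orientation-preserving isometries. Since $J_+\xi=J_-\xi$, the function $f$ is a non-constant function on $X_1$.

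Suppose that one factor is a sphere. Orientation-preserving maps of a sphere have fixed points, so this factor embeds in $M$. Its image is a rational curve with trivial normal bundle for both $J_\pm$. By Proposition \ref{prop:rational}(1), the observation applies again.

Otherwise each $X_i$ is conformally $H^2$ or $\C$. In the latter case the isometries of $X_i$ are Euclidean motions, because a map $z\mapsto az+b$ with $|a|\neq1$ has an attracting or repelling fixed point. Thus $\Gamma$ is a torsion-free cocompact lattice in $G_1\times G_2$, where $G_i$ is $PSL(2,\R)$ or the group of orientation-preserving Euclidean motions. Let $\Gamma_i\subset G_i$ be its projections.

If both $\Gamma_i$ are discrete, then (iv) holds. Indeed, $\Gamma$ then has finite index in $\Gamma_1\times\Gamma_2$. We choose torsion-free normal subgroups $\Gamma_i'\subset\Gamma_i$ of finite index with $\Gamma_1'\times\Gamma_2'\subset\Gamma$, and take $\Sigma_i=X_i/\Gamma_i'$ and $G=\Gamma/(\Gamma_1'\times\Gamma_2')$.

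We will use two standard facts on lattices \cite{Raghunathan}. First, if $G_i=PSL(2,\R)$, then $\Gamma_i$ is discrete or dense, by the Borel density theorem. Second, if $\Gamma_1$ is discrete, then $N=\Gamma\cap G_2$ is a cocompact lattice in $G_2$. There are three cases.

If $X_1=X_2=H^2$, then $\Gamma_1$ is not dense, since it preserves $f$. So it is discrete. The group $\Gamma_2$ normalizes the lattice $N$, so it is not dense either, and it is discrete.

If $X_1=X_2=\C$, then $M$ is a complex torus or a bielliptic surface. Both are diffeomorphic to manifolds in (iv) (see \cite[Section V.5]{BHPV}).

In the mixed case, renumber the factors so that $X_1=H^2$ and $X_2=\C$. By Auslander's theorem \cite[Theorem 8.24]{Raghunathan}, the identity component of the closure of $\Gamma_1$ is solvable. So $\Gamma_1$ is discrete, and $N\subset\C$ is a lattice of translations. An element $\gamma\in\Gamma$ acts on $\C$ by $z\mapsto a_\gamma z+b_\gamma$, with $a_\gamma N=N$. Keep $a$ fixed, and consider all maps $b\colon\Gamma\to\C=N\otimes\R$ such that
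\[
b_{\gamma\gamma'}=b_\gamma+a_\gamma b_{\gamma'},\qquad b_\nu=\nu\quad\text{for }\nu\in N.
\]
As $\Gamma$ is finitely generated, they form a non-empty finite-dimensional affine space, defined over $\mathbb Q$. Each of them gives a proper cocompact action on $H^2\times\C$, since $N$ acts in this way on $\C$ and $\Gamma/N=\Gamma_1$ on $H^2$. These actions are free because $\Gamma$ is torsion-free, and their quotients are diffeomorphic by Ehresmann's theorem. So we may take $b$ rational. Its values then lie in $\frac1lN$ for some integer $l$, and $\Gamma_2$ is discrete.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:KY}}
Suppose that $\varphi$ exists. If both $\omega_\pm$ have zeros, then Theorem \ref{thm:main} gives $M\simeq M_{k,n}$ and, applied to the opposite orientation, $b^-(M)=0$. So $n=0$ and we get (ii). If neither has zeros, we use Lemma \ref{lemma:nozeros}.

If exactly one has zeros, then for a suitable orientation $M$ is a K\"ahler surface diffeomorphic to $k(S^1\times S^3)\#n\CP^2$, and $n=b^+\geq1$. If $k>0$, a connected double cover of $M$ would be K\"ahler with odd first Betti number $2k-1$. So $k=0$ and $c_1^2=2\chi+3\tau=4+5n>0$. By the classification of surfaces, $M$ is rational or of general type. In both cases $c_1^2\leq3c_2=6+3n$ (see \cite{BHPV}). Hence $n=1$ and we get (i).

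It remains to construct the metrics. We use the warped product and Calabi-type constructions of \cite[Sections 5, 6 and 8]{GM}.

Consider $g=g_1+f^2g_2$ on a product of oriented surfaces, where $f>0$ is a non-constant function on the first factor. The form $\varphi=f^3\vol_2$ is CKY by conformal invariance. It is coclosed, since $*\varphi=f\vol_1$, and its length is not constant. Choosing $G$-invariant data we obtain (iv), which includes the trivial bundles in (iii). The metrics \eqref{eq:warped} give (ii).

For the other cases let $(\Sigma,g_\Sigma)$ be a closed oriented surface of area $4\pi$. Let $E\to\Sigma$ be a circle bundle of Euler number $\pm1$, with a connection form $\eta$ of period $8\pi$ such that $d\eta=2\vol_\Sigma$. On $(r_0,r_1)\times E$, where $r_0\geq1$, put
\[
g=(r^2-1)g_\Sigma+\frac{dr^2}{\Theta(r)}+\Theta(r)\eta^2,\qquad F_\pm=(r^2-1)\vol_\Sigma\pm dr\wedge\eta.
\]
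Here $\Theta$ is smooth on $[r_0,r_1]$, positive inside and zero at the ends, with $\Theta'(r_0)=-\Theta'(r_1)=\frac12$. The almost complex structures defined by $F_\pm$ are integrable, since $d(dr/\Theta\pm i\eta)$ is of type $(1,1)$. The forms $(r\pm1)^{-2}F_\pm$ are closed, so the forms $(r\pm1)F_\pm$ are CKY for $g$. Hence
\[
\psi=\tfrac12\bigl((r+1)F_+-(r-1)F_-\bigr)=(r^2-1)\vol_\Sigma+r\,dr\wedge\eta=\tfrac12d\bigl((r^2-1)\eta\bigr)
\]
is a closed CKY form of non-constant length. So $*\psi$ is a non-parallel Killing--Yano form.

If $r_0>1$, the conditions on $\Theta$ ensure that $g$ and $\psi$ extend smoothly when the circles are collapsed at both ends. The resulting manifold is the non-trivial oriented $S^2$-bundle over $\Sigma$, which completes (iii).

Finally, let $r_0=1$ and let $\Sigma$ be the unit sphere. Then $E=S^3$ and $\eta=4\sigma$, where $\sigma$ is the standard contact form. Take $\Theta=(r^2-1)/(4r^2)$ near $r=1$, and use $s=2\sqrt{r^2-1}$ as the radial coordinate on $\R^4$. Then
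\[
g=g_{\R^4}-\frac{(s^2\sigma)^2}{4+s^2},\qquad\psi=\tfrac12d(s^2\sigma).
\]
Both are smooth at the origin, because $s^2\sigma$ is. Collapsing the circles at $r=r_1$ gives $\CP^2$, which is (i).\qed

\end{document}
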